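# Process Equivalence Problems Beyond Finite State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which behavioral preorders and equivalences can be decided between an infinite-state process and a finite specification. The answer covers *every* coordinate of Bisping's six-dimensional (strong) linear-time–branching-time spectrum, both directions of comparison, and four models: one-counter nets, pushdown systems, Petri nets, and reset nets.

The frontier is not monotone. For Petri nets, refinement is Ackermann-complete for failures, possible futures, and all higher nested trace semantics, but undecidable for failure traces, ready simulation, and all higher nested simulations. Along one chain of ever finer preorders, decidability changes infinitely often. The deepest nested simulation equivalence between a net and a specification cannot be computed, but it can be located up to one level.

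## 1 Introduction

Specifications tend to be small even when implementations are unbounded. Figure 1 shows a lock that serves any number of waiting users, written as a Petri net, and a two-state specification of mutual exclusion.

```
Lock (initial marking {free})        Specification

req   : {}           -> {wait}       Idle --enter--> Crit
enter : {free, wait} -> {busy}       Crit --leave--> Idle
leave : {busy}       -> {free}       req loops at both states
```
**Fig. 1.** A lock with an unbounded waiting room, and its specification.

Whether $\mathsf{Lock}$ refines $\mathsf{Idle}$ depends on what an observer may see. It does so for traces and for simulation. It does not for failures, because only the net can refuse $\mathit{enter}$ at the start. Van Glabbeek's spectrum [7] offers many more choices. For finite systems, Bisping [4] handles them together: he places each notion at a six-dimensional coordinate and decides all coordinates by one energy game.

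But $\mathsf{Lock}$ has infinitely many states. Which coordinates can still be decided?

Jančar and Moller [13] showed in 1995 that traces, simulation, and bisimilarity are decidable between a Petri net and a finite system. Generic methods exist for other notions [15, 16], but they decide *full* equivalence, which also demands that every reachable state be equivalent to some state of the specification. To our knowledge, the ordinary preorders and equivalences have not been classified. One cannot interpolate between the three classical results: we will find both decidable and undecidable notions between them.

**Contributions.** We give the complete classification. The main algorithmic idea is that many preorders force every reachable state of a refining process to behave like a *set* of specification states. This is an invariant that can be checked, and where it holds, negated observations of any depth become local tests.

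- Subsection 2.3 states the *decidability frontier* for all coordinates and all four models (Theorem 1).
- Section 3 reads the spectroscopy game as a system of equations and shows *how to make its negations local*.
- Subsections 4.1–4.3 derive the *decision procedures*, and Subsection 4.4 gives a *spectroscopy up to one level*.
- Section 5 proves that *every remaining case is undecidable*.

## 2 Distinctions and Equivalences in Infinite Transition Systems

### 2.1 Transition Systems and Hennessy–Milner Logic

All transition systems are finitely branching, have a finite set $\Sigma$ of actions, and have no silent steps. For a set $Q$ of processes, $Q\cdot w$ is the set reached from $Q$ by the word $w$. For a language $\Lambda$, let $\mathrm{pre}_\Lambda(X)$ be the set of processes that can reach $X$ by a word in $\Lambda$. We write finite processes using $0$, prefixing, and $+$, and omit trailing zeros.

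A *Petri net* has markings $M\in\mathbb N^d$ and finitely many transitions $(a,u,v)$, which allow $M\xrightarrow{a}M-u+v$ if $M\ge u$. In a *reset net*, a transition may also empty given places after removing $u$. We often describe a net as a finite control with counters that block below zero, using one place per control state. A *one-counter net* has a single counter. A *one-counter automaton* can also test it for zero. Both are special *pushdown systems*.

Hennessy–Milner logic (HML) has the formulas $\langle a\rangle\varphi$ and $\bigwedge\Psi$. Here $\Psi$ is a finite set of *positive clauses* $\varphi$ and *negative clauses* $\neg\varphi$. The semantics is the usual one, and $\mathsf T=\bigwedge\varnothing$.

We use the following results.

- Finitely branching processes are bisimilar iff they satisfy the same formulas [10].
- Reachability in Petri nets is decidable [19] and Ackermann-complete [6, 17, 18]. In reset nets it is undecidable [3]. In both cases the target can be taken to be the empty marking.
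- Model checking the modal $\mu$-calculus on pushdown systems is decidable [23].
- Halting of deterministic two-counter machines, started with empty counters, is undecidable [20].

### 2.2 Price Spectra

**Definition 1 (Prices [4]).** The *price* $\mathsf{expr}(\varphi)\in\mathbb N^6$ consists of:

1. the modal depth of $\varphi$;
2. the nesting depth of conjunctions, counting $\mathsf T$;
3. the greatest modal depth of a positive clause in $\varphi$;
4. the greatest modal depth of the second-deepest positive clause of a conjunction in $\varphi$;
5. the greatest modal depth of a negative clause in $\varphi$;
6. the nesting depth of negations.

Empty maxima are $0$. For $e\in(\mathbb N\cup\{\infty\})^6$, let $\mathcal O_e$ be the set of formulas of price at most $e$. We write $p\preceq_e q$ if every formula of $\mathcal O_e$ true at $p$ is true at $q$. We write $p\sim_e q$ if this holds in both directions.

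Four updates describe the budgets left for subformulas:

$$
\begin{aligned}
\mathsf{obs}\,e&=(e_1-1,\ e_2,\ e_3,e_4,e_5,\ e_6),\\
\mathsf{main}\,e&=(\min(e_1,e_3),\ e_2-1,\ e_3,e_4,e_5,\ e_6),\\
\mathsf{side}\,e&=(\min(e_1,e_3,e_4),\ e_2-1,\ e_3,e_4,e_5,\ e_6),\\
\mathsf{neg}\,e&=(\min(e_1,e_5),\ e_2-1,\ e_3,e_4,e_5,\ e_6-1).
\end{aligned}
$$

A vector $h$ is *live* if $h\ge(0,1,0,0,0,0)$. Otherwise $\mathcal O_h=\varnothing$. Let $D(e)$ be the set of live vectors reachable from $e$ by zero or more updates. This set is finite. The updates are monotone and never increase a vector.

The next lemma restates Definition 1 recursively.

**Lemma 1 (Unfolding).** *Let $h$ be live. Then $\langle a\rangle\varphi\in\mathcal O_h$ iff $\varphi\in\mathcal O_{\mathsf{obs}\,h}$. Moreover, $\bigwedge\Psi\in\mathcal O_h$ iff*

- *every negative clause negates a formula of $\mathcal O_{\mathsf{neg}\,h}$, and*
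- *every positive clause is in $\mathcal O_{\mathsf{side}\,h}$, except for at most one, the main clause, which is in $\mathcal O_{\mathsf{main}\,h}$.*

### 2.3 The Decidability Frontier

Fix $e$. An instance consists of a process $p_0$ of one of our models and a state $f$ of a finite system $F$. We consider *refinement* $p_0\preceq_e f$, *converse refinement* $f\preceq_e p_0$, and *equivalence* $p_0\sim_e f$.

Two kinds of coordinate are special. We call $e$ *bounded* if $e_1<\infty$ or $e_2=0$. If $e_1=e_2=e_5=e_6=\infty$, then $\preceq_e$ is bisimilarity, because a positive clause $\varphi$ can be rewritten as $\neg\bigwedge\{\neg\varphi\}$. All other coordinates are *proper*.

**Definition 2 (Shapes of coordinates).** The *usable negation depth* of a live vector $e$ is $\nu(e)=0$ if $e_5=0$, and $\nu(e)=\min(e_2-1,e_6)$ otherwise. We call $e$

- *simulation-like* if $e_2=e_3=e_4=\infty$;
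- *probing* if $e_2=e_3=\infty$, so that conjunctions may occur all along a path;
- *lopsided* if $e_3<\infty$ and $e_5=\infty$, so that only negative clauses may be arbitrarily deep.

**Theorem 1 (Frontier).** *Bounded coordinates are decidable in all four models. Bisimilarity is decidable in all but reset nets. For a proper coordinate $e$ with $\nu=\nu(e)$, a problem is undecidable if and only if the condition in the following table holds.*

| Model | Refinement | Converse refinement; equivalence |
|---|---|---|
| One-counter nets | lopsided and $\nu\ge2$ | not simulation-like and $\nu\ge1$ |
| Pushdown systems | lopsided and $\nu\ge1$ | not simulation-like |
| Petri nets | (lopsided and $\nu\ge2$) or (probing and $\nu\ge1$) | $\nu\ge1$ |
| Reset nets | $\nu\ge1$ | $\nu\ge1$ |

*If $\nu\ge1$ and $e$ is neither lopsided nor probing, then refinement for Petri nets is Ackermann-complete.*

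The proof gives the pushdown row for every class of finitely branching systems that effectively contains the one-counter automata and has decidable $\mu$-calculus model checking. Higher-order pushdown systems [5] are an example.

**Table 1.** Theorem 1 at the named coordinates of [4]. Each cell gives refinement / converse refinement and equivalence, as decidable (D) or undecidable (U).

| Notion | Coordinate | One-counter nets | Pushdown | Petri nets | Reset nets |
|---|---|---|---|---|---|
| traces | $(\infty,1,0,0,0,0)$ | D / D | D / U | D / D | D / D |
| failures | $(\infty,2,0,0,1,1)$ | D / U | D / U | D / U | U / U |
| revivals | $(\infty,2,1,0,1,1)$ | D / U | D / U | D / U | U / U |
| readiness | $(\infty,2,1,1,1,1)$ | D / U | D / U | D / U | U / U |
| impossible futures | $(\infty,2,0,0,\infty,1)$ | D / U | U / U | D / U | U / U |
| possible futures | $(\infty,2,\infty,\infty,\infty,1)$ | D / U | D / U | D / U | U / U |
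| failure traces | $(\infty,\infty,\infty,0,1,1)$ | D / U | D / U | U / U | U / U |
| ready traces | $(\infty,\infty,\infty,1,1,1)$ | D / U | D / U | U / U | U / U |
| simulation | $(\infty,\infty,\infty,\infty,0,0)$ | D / D | D / D | D / D | D / D |
| ready simulation | $(\infty,\infty,\infty,\infty,1,1)$ | D / D | D / D | U / U | U / U |
| 2-nested simulation | $(\infty,\infty,\infty,\infty,\infty,1)$ | D / D | D / D | U / U | U / U |
| bisimilarity | $(\infty,\infty,\infty,\infty,\infty,\infty)$ | D / D | D / D | D / D | U / U |

*Example 1.* For $k\ge1$, the $k$-nested versions of simulation, traces, and impossible futures have the coordinates

$$S_k=(\infty,\infty,\infty,\infty,\infty,k-1),\quad T_k=(\infty,k,\infty,\infty,\infty,k-1),\quad I_k=(\infty,k,0,0,\infty,k-1).$$

We have $I_k\le T_k$, and double negation translates $\mathcal O_{T_k}$ into $\mathcal O_{I_{2k-1}}$. So the preorders of $I_3,T_3,I_5,T_5,I_9,T_9,\dots$ become successively finer. For Petri nets and for pushdown systems, refinement along this chain is alternately undecidable and decidable.

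## 3 A Game Against Finite Specifications

### 3.1 Winning Regions

For a finite set $Q$ of processes, let $\mathsf{Win}_h(Q)$ be the set of processes that satisfy some formula of $\mathcal O_h$ that is false throughout $Q$. Thus $p\preceq_h q$ iff $p\notin\mathsf{Win}_h(\{q\})$. These sets correspond to the attacker's winning regions in the spectroscopy game of [4]. We stop that game whenever the attacker swaps sides, and record the outcome in

$$\mathsf{Neg}_h(q)=\{p\mid q\not\preceq_{\mathsf{neg}\,h}p\}.$$

**Lemma 2 (Game equations).** *With the sets $\mathsf{Neg}_h(q)$ as constants, the sets $\mathsf{Win}_h(Q)$ for live $h$ form the least solution of*

$$\mathsf{Win}_h(Q)=\mathsf{Conj}_h(Q)\cup\bigcup_{a\in\Sigma}\mathrm{pre}_a\big(\mathsf{Win}_{\mathsf{obs}\,h}(Q\cdot a)\big).\tag{1}$$

*Here $\mathsf{Conj}_h(\varnothing)$ contains all processes, and for $Q\ne\varnothing$,*

$$\mathsf{Conj}_h(Q)=\bigcup_{Q_*\subseteq Q}\Big(\mathsf{Win}_{\mathsf{main}\,h}(Q_*)\cap\bigcap_{q\in Q\setminus Q_*}\big(\mathsf{Win}_{\mathsf{side}\,h}(\{q\})\cup\mathsf{Neg}_h(q)\big)\Big).\tag{2}$$

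*Proof.* By Lemma 1, witnesses for membership in the right-hand side combine into a witness for the left-hand side. So the sets $\mathsf{Win}$ contain the least solution.

For the other inclusion, use induction on a witnessing formula. If $\langle a\rangle\varphi$ is false on $Q$, then $\varphi$ is false on $Q\cdot a$. If a conjunction is false on $Q\neq\varnothing$, it has a clause, so $\mathsf{main}\,h$ is live. Let $Q_*$ be the part of $Q$ on which the main clause fails, or $\varnothing$ if there is no main clause. Every other $q\in Q$ violates another positive clause or a negative clause. ∎

If $h_1=\infty$, then $\mathsf{obs}\,h=h$. For $Q\subseteq F$ we therefore obtain

$$\mathsf{Win}_h(Q)=\bigcup_{Q'\subseteq F}\mathrm{pre}_{\Lambda(Q,Q')}\big(\mathsf{Conj}_h(Q')\big),\tag{3}$$

where $\Lambda(Q,Q')=\{w\mid Q\cdot w=Q'\}$ is regular.

On a finite system, we can compute all sets of states defined by formulas of $\mathcal O_h$, for all $h\in D(e)$. To do so, apply Lemma 1 until no new set appears. This also yields a *representative* formula in $\mathcal O_h$ for each such set. In particular, membership in $\mathsf{Win}_h(Q)$ is decidable on finite systems.

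Call a set of processes *local* if we can compute an HML formula that defines it.

**Lemma 3 (Locality).** *Suppose a property is decidable for finite processes and depends only on which formulas of modal depth at most a given $m$ hold. Then it is local. In particular, if $h_1<\infty$, $Q\subseteq F$, and $q\in F$, then $\mathsf{Win}_h(Q)$ and $\{p\mid q\not\preceq_h p\}$ are local.*

*Proof.* Over a finite alphabet, $m$-step bisimilarity has finitely many classes. Each has a computable finite member and a computable defining formula. Take the disjunction over the classes that have the property. ∎

### 3.2 Making Negation Local

If $e_5=\infty$, the constants $\mathsf{Neg}_h(q)$ are converse refinement problems, which are often undecidable. We avoid solving them in general.

**Definition 3 (Covers).** For $K\subseteq F$, write $K\models\varphi$ if some state of $K$ satisfies $\varphi$. The set $K$ *covers $p$ for $g$* if, for all $\varphi\in\mathcal O_g$, we have $p\models\varphi$ iff $K\models\varphi$.

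**Lemma 4 (Refinement yields covers).** *Let $e_1=e_3=e_5=\infty$, $\nu(e)\ge1$, and $g=\mathsf{neg}\,e$. If $p_0\preceq_e f$, then every process reachable from $p_0$ has a cover for $g$.*

*Proof.* Let $p_0$ reach $p$ by $w$, and put $K=\{q\in F\mid q\preceq_g p\}$. For $\varphi\in\mathcal O_g$, clearly $K\models\varphi$ implies $p\models\varphi$.

Conversely, let $p\models\varphi$. For each $q\in F\setminus K$, choose $\varphi_q\in\mathcal O_g$ true at $q$ and false at $p$. Since $g\le\mathsf{main}\,e$, the formula

$$\langle w\rangle\textstyle\bigwedge\big(\{\varphi\}\cup\{\neg\varphi_q\mid q\in F\setminus K\}\big)$$

is in $\mathcal O_e$. It holds at $p_0$, hence at $f$. So some state of $F$ satisfies the conjunction. That state lies in $K$ and satisfies $\varphi$. ∎

*Example 2.* The reachable markings of $\mathsf{Lock}$ have infinitely many different trace sets, while $F$ has finitely many subsets. So $\mathsf{Lock}$ refines no finite specification for possible futures.

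Having a cover is a condition on arbitrarily deep behavior. When it is required of all reachable processes at once, a bounded depth suffices.

**Lemma 5 (Covers are a local invariant).** *Let $g$ be live with $g_1=\infty$. From $g$ and $F$, one can compute a formula $\iota_g$ and a map $p\mapsto K(p)\subseteq F$ with local fibers such that the following are equivalent for every $p_0$:*

1. *Every $p$ reachable from $p_0$ has a cover for $g$.*
2. *Every $p$ reachable from $p_0$ satisfies $\iota_g$.*
3. *Every $p$ reachable from $p_0$ is covered for $g$ by $K(p)$.*

*Proof.* Compute the representatives over $F$ for all $h\in D(g)$, and let $m$ exceed all their modal depths. Let $\bar g$ be $g$ with its first component replaced by $m$. Put $K(p)=\{q\in F\mid q\preceq_{\bar g}p\}$. Let $\iota_g$ express that $K(p)$ covers $p$ for $\bar g$, that is, $p\notin\mathsf{Win}_{\bar g}(K(p))$. Lemma 3 applies to this property and to the fibers of $K$.

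Any cover of $p$ for $g$ is a cover for $\bar g$ and is contained in $K(p)$. Then $K(p)$ is a cover for $\bar g$ too. So 1 implies 2. Trivially, 3 implies 1.

Assume 2. We prove by induction on $\varphi\in\mathcal O_g$ that $p\models\varphi$ iff $K(p)\models\varphi$, for all reachable $p$ simultaneously.

Lemma 1 assigns to each immediate subformula $\varphi_i$ one of the budgets $\mathsf{obs}\,g$, $\mathsf{main}\,g$, $\mathsf{side}\,g$, or $\mathsf{neg}\,g$. Let $\varphi_i'$ be the representative with that budget that defines the same subset of $F$. Replacing every $\varphi_i$ by $\varphi_i'$ turns $\varphi$ into a formula $\varphi'\in\mathcal O_{\bar g}$ that agrees with $\varphi$ on $F$.

For reachable $p$, the induction hypothesis, the choice of $\varphi_i'$, and assumption 2 give, in this order,

$$p\models\varphi_i\iff K(p)\models\varphi_i\iff K(p)\models\varphi_i'\iff p\models\varphi_i'.$$

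The reachable processes are closed under transitions, so $\varphi$ and $\varphi'$ agree on them as well. Using assumption 2 again,

$$p\models\varphi\iff p\models\varphi'\iff K(p)\models\varphi'\iff K(p)\models\varphi.\qquad∎$$

**Proposition 1 (Local negation).** *Let $e$ be live with $e_1=\infty$, and suppose that $e$ is not lopsided or that $\nu(e)=0$. One can compute a formula $\iota$ and local sets $\mathsf{Neg}'_h(q)$, for $h\in D(e)$ and $q\in F$, such that:*

- *If $p_0\preceq_e f$, then all processes reachable from $p_0$ satisfy $\iota$.*
- *If they all satisfy $\iota$, then $\mathsf{Neg}'_h(q)$ and $\mathsf{Neg}_h(q)$ agree on them.*

*Proof.* If $\nu(e)=0$, no formula of $\mathcal O_{\mathsf{neg}\,e}$ contains a modality, so all $\mathsf{Neg}_h(q)$ are empty. If $e_5<\infty$, they are local by Lemma 3. In both cases take $\iota=\mathsf T$.

Otherwise, $e_3=e_5=\infty$ and $\nu(e)\ge1$. Take $\iota=\iota_g$ for $g=\mathsf{neg}\,e$. Lemmas 4 and 5 give the first claim. For the second, $K(p)$ covers each reachable $p$ for $g$, and $\mathsf{neg}\,h\le g$. Hence $p\in\mathsf{Neg}_h(q)$ iff $q\in\mathsf{Win}_{\mathsf{neg}\,h}(K(p))$. The latter condition is decidable inside $F$ and depends only on $K(p)$, so it defines a local set. ∎

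## 4 Computing Preorders

### 4.1 Pushdown Systems

**Proposition 2.** *Let $e$ be live with $e_1=\infty$. One can compute a $\mu$-calculus formula defining*

1. *$\{p\mid p\preceq_e f\}$, if $e$ is not lopsided or $\nu(e)=0$;*
2. *$\{p\mid f\preceq_e p\}$, if $e$ is simulation-like.*

*Proof.* For 1, restrict (1) to $h\in D(e)$ and $Q\subseteq F$, and replace $\mathsf{Neg}$ by $\mathsf{Neg}'$. This is a finite monotone system of modal equations, so its least solution is definable in the $\mu$-calculus. On a set closed under transitions, the solution depends only on the constants within that set. By Proposition 1, $p\preceq_e f$ therefore holds iff $\iota$ is invariant from $p$ and $p$ lies outside the component for $(e,\{f\})$.

For 2, we claim that $\preceq_e$ is the largest simulation contained in the inverse of $\preceq_{\mathsf{neg}\,e}$. Every such simulation preserves $\mathcal O_e$, by induction on formulas. Conversely, the formulas $\bigwedge\{\neg\varphi\}$ show that $\preceq_e$ is contained in that inverse. It is a simulation because $\mathcal O_e$ is closed under modalities and finite conjunctions, and the systems are finitely branching.

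For $q\in F$, let $\beta_q$ define $\{p\mid p\preceq_{\mathsf{neg}\,e}q\}$. Such a formula comes from part 1 or Lemma 3, or is $\mathsf T$ if $\mathsf{neg}\,e$ is not live. The required set is $X_f$ in the greatest solution of

$$X_q=\beta_q\wedge\bigwedge_{q\xrightarrow{a}q'}\langle a\rangle X_{q'}.\qquad∎$$

### 4.2 Nets Without Negation

The well-quasi-order arguments for traces and simulation [1, 13] extend to all negation-free coordinates.

**Proposition 3.** *If $\nu(e)=0$, refinement and converse refinement are decidable for reset nets.*

*Proof.* All sets $\mathsf{Neg}_h(q)$ are empty, so by Lemma 2 we may set $e_6=0$. Every formula of $\mathcal O_e$ then defines an upward-closed set of markings.

For refinement, solve (1) by iteration from the empty sets. The iterates are upward closed. Minimal elements of unions, intersections, and $\mathrm{pre}_a$-images of such sets are computable. By Dickson's lemma, the iteration terminates.

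For converse refinement, consider positions $(q,C,h)$ that ask whether $q\in\mathsf{Win}_h(C)$, where $q\in F$ and $C$ is a finite set of markings. Write $C\sqsubseteq C'$ if every marking of $C$ lies below one of $C'$. This is a well-quasi-order by the lemmas of Dickson and Higman.

Unfold (1) from $(f,\{p_0\},e)$ into a finitely branching and-or tree. A position with $C=\varnothing$ is a true leaf. A position $(q,C',h)$ with a strict ancestor $(q,C,h)$ such that $C\sqsubseteq C'$ is cut off as a false leaf. By König's lemma, the tree is finite.

If the root evaluates to true, there is a distinguishing formula. Conversely, suppose there is one, and at every position follow a witness of least height. This height strictly decreases along each branch. But if $C\sqsubseteq C'$, every witness for $(q,C',h)$ is also one for $(q,C,h)$. So these branches meet no cut-off leaf, and the root evaluates to true. ∎

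### 4.3 Petri Nets With Negation

A *box* is a set of markings given by one constraint $M_i=k$ or $M_i\ge k$ for each place. Finite unions of boxes are effectively closed under Boolean operations.

They include the local sets. Indeed, let $w$ bound the number of tokens a transition removes from a place. By induction on $m$, markings that agree after capping all entries at $mw$ satisfy the same formulas of modal depth $m$.

Call $X\subseteq\mathbb N^d$ *net-definable* if there is a net with control states $s,t$ and at least $d$ counters such that $M\in X$ iff $(s,M,\mathbf 0)$ can reach $(t,\mathbf 0)$. Membership is a reachability question.

**Lemma 6 (Closure, proof in the appendix).** *The net-definable sets contain the boxes. They are effectively closed under finite union, finite intersection, and $\mathrm{pre}_\Lambda$ for regular $\Lambda$.*

**Proposition 4.** *Let $e$ be proper with $\nu(e)\ge1$. Refinement is decidable for Petri nets if*

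1. *$e$ is neither lopsided nor probing, or*
2. *$e$ is lopsided and $\nu(e)=1$.*

*In case 1, it has at most Ackermannian complexity.*

*Proof.* In case 1, first check by reachability that all reachable markings satisfy the formula $\iota$ of Proposition 1. If not, reject.

Otherwise, we construct net-definable sets that agree with $\mathsf{Win}_h(Q)$ on the reachable markings. If $h_1<\infty$, use Lemma 3. If $h_1=\infty$, use (2) and (3) with $\mathsf{Neg}'$ in place of $\mathsf{Neg}$, and apply Lemma 6. This recursion terminates because $e$ is not probing: either $e_3<\infty$, so $\mathsf{main}\,h$ and $\mathsf{side}\,h$ have a finite first component, or the second component is finite and decreases.

Finally, accept iff $p_0$ lies outside the set for $(e,\{f\})$. The procedure is primitive recursive apart from two reachability queries.

In case 2, $\nu(\mathsf{neg}\,e)=0$. So each $\mathsf{Neg}_e(q)$ is downward closed, and has decidable membership by Proposition 3. Since $e_3<\infty$, the other sets in (2) are local. Hence $\mathsf{Conj}_e(Q)$ is a finite union of sets $B\cap E$, where $B$ is a box and $E$ is downward closed with decidable membership.

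Let $X$ be the set of markings in $B$ that $p_0$ reaches by a word in $\Lambda(\{f\},Q)$. By (3), it suffices to decide, for each $Q$, $B$, and $E$, whether $X$ meets $E$.

We use saturation in the style of [21]. Start with $Y=\varnothing$. While some marking of $X$ lies above no element of $Y$, find one by enumeration and add it to $Y$. The loop condition is decidable by Lemma 6, because the markings above no element of $Y$ form a finite union of boxes. The loop terminates by Dickson's lemma.

Now $Y\subseteq X$, and every element of $X$ lies above an element of $Y$. Since $E$ is downward closed, it meets $X$ iff it meets the finite set $Y$. ∎

### 4.4 Spectroscopy up to One Level

Covers also give information about undecidable coordinates.

**Theorem 2.** *Let $g$ be live with $g_1=g_3=g_5=\infty$, and let $g^+=g+(0,1,0,0,0,1)$. For Petri nets and pushdown systems, an algorithm either correctly reports $p_0\not\preceq_{g^+}f$, or returns a set $K\subseteq F$ such that, for all $e\le g$,*

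$$p_0\preceq_e f\iff\forall q\in K.\ q\preceq_e f,\qquad\qquad f\preceq_e p_0\iff f\notin\mathsf{Win}_e(K).$$

*Proof.* Check whether $\iota_g$ is invariant from $p_0$. If it is not, Lemmas 4 and 5 give $p_0\not\preceq_{g^+}f$, since $\mathsf{neg}\,g^+=g$. If it is, return the cover $K(p_0)$. ∎

In the second outcome, the entire spectrum below $g$ can be read off inside $F$. Taking $g=g^+=(\infty,\dots,\infty)$ recovers the known decidability of bisimilarity.

The *simulation level* of $(p_0,f)$ is the supremum of all $k$ with $p_0\sim_{S_k}f$, or $0$ if there is none. The *trace level* is defined in the same way from $T_k$. By Theorem 1, neither level is computable for Petri nets.

**Corollary 1.** *For Petri nets and pushdown systems, both levels can be computed up to an additive error of one.*

*Proof.* First decide bisimilarity. If it holds, both levels are infinite. Otherwise some formula distinguishes the processes, so both are finite.

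Run Theorem 2 for $g=S_1,S_2,\dots$, noting that $S_k^+=S_{k+1}$. Stop at the first $k$ where it reports $p_0\not\preceq_{S_{k+1}}f$, or where the returned set shows $p_0\not\sim_{S_k}f$. This happens because the level is finite. All earlier rounds established equivalence, so the level is $k-1$ or $k$. The same argument applies to $T_k$. ∎

## 5 Where Deciding Ends

Our reductions build processes that accept words by offering one of two finite behaviors. We choose these two so that the given coordinate only just tells them apart.

### 5.1 Leaves

**Definition 4 (Leaf pairs).** A *leaf pair* consists of finite processes $\mathsf R$ and $\mathsf A$ and a formula $\chi$. Every transition of $\mathsf R$ must also be a transition of $\mathsf A$, and $\chi$ must be true at $\mathsf A$ and false at $\mathsf R$.

A formula is *blind* if it and each of its subformulas has the same truth value at $\mathsf R$ as at $\mathsf A$. The pair is *hooked* if, for some processes $Y,Z$ and some $r\ge1$,

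$$\mathsf R=Y+a^r.(Z+c),\qquad\mathsf A=\mathsf R+a^r.Z.$$

A hook lets a net perform one final zero test. For a set $I$ of counters, give a control state $\mathsf{Zero}_I$ the transitions of $\mathsf R$ and an additional path $a^r$. This path ends in a state with the transitions of $Z$ and, for each $i\in I$, a $c$-transition that decrements counter $i$ and stops. If all counters in $I$ are zero, $\mathsf{Zero}_I$ is bisimilar to $\mathsf A$. Otherwise it is bisimilar to $\mathsf R+a^r.(Z+c)$, and hence to $\mathsf R$.

**Lemma 7 (Leaves, proof in the appendix).** *Every proper $e$ has a leaf pair with $\chi\in\mathcal O_e$ such that:*

1. *All formulas of $\mathcal O_{\mathsf{neg}\,e}$ are blind.*
2. *If $e$ is not simulation-like, all formulas of $\mathcal O_{\mathsf{side}\,e}$ are blind.*
3. *If $e_3<\infty$, all formulas of modal depth at most $e_3$ are blind.*
4. *If $\nu(e)\ge1$, the pair is hooked.*

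### 5.2 Acceptors

Fix a leaf pair, a finite set $\Gamma$ of fresh *letters*, a fresh action $\mathit{end}$, and a set of *colors*. A color is a set of further actions. Unless stated otherwise, $\varnothing$ is the only color.

**Definition 5 (Acceptors).** An *acceptor* is a set of colored processes, each with exactly the following transitions:

- for each letter, transitions into the acceptor that reach at least one process of every color;
- one $\mathit{end}$-transition, to a process bisimilar to $\mathsf A$ (the state is *accepting*) or to $\mathsf R$ (it is *rejecting*);
- for each action in its color, a transition to a process without transitions.

A state *accepts* $w\in\Gamma^*$ if it can reach an accepting state by $w$.

Unions of acceptors are acceptors, so we simply speak of acceptor states. We need two finite ones. The state $\mathsf{Bot}$ is rejecting and loops on every letter. The state $\mathsf{Top}$ is accepting and moves on every letter to both $\mathsf{Top}$ and $\mathsf{Bot}$.

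In this subsection, $e$ is live and $e_1=\infty$.

**Lemma 8 (Simulation).** *Blind formulas have the same truth value at all acceptor states of the same color.*

*Suppose further that $\mathcal O_{\mathsf{neg}\,e}$ is blind. Let $\mathcal S$ be a simulation with respect to letters that relates only acceptor states of equal color and never relates an accepting state to a rejecting one. Then $\mathcal S\subseteq{\preceq_e}$ and $\mathsf R\preceq_e\mathsf A$. In particular, with one color, $\mathsf{Bot}\preceq_e x\preceq_e\mathsf{Top}$ for every acceptor state $x$.*

*Proof.* The first claim follows by induction on the formula. For a letter modality, every state has successors of all colors. For $\langle\mathit{end}\rangle$, use blindness. All other modalities depend only on the color, and conjunctions are immediate.

Extend $\mathcal S$ by bisimilarity and by $(\mathsf R,\mathsf A)$, taken up to bisimilarity. The result is a simulation for all actions, and its pairs agree on blind formulas. A formula of $\mathcal O_e$ is built by modalities and conjunctions from negated formulas of $\mathcal O_{\mathsf{neg}\,e}$. It is therefore preserved along this simulation. ∎

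**Lemma 9 (Linear observers).** *Suppose $\mathcal O_{\mathsf{neg}\,e}$ and $\mathcal O_{\mathsf{side}\,e}$ are blind. If $x$ accepts every word, then $\mathsf{Top}\preceq_e x$.*

*Proof.* We show by induction that, if $\varphi\in\mathcal O_e$ holds at some acceptor state, then there is a word $w$ such that every state accepting $w$ satisfies $\varphi$.

For $\langle t\rangle\varphi'$ with $t\in\Gamma$, prefix the word for $\varphi'$ by $t$. For $\langle\mathit{end}\rangle\varphi'$, we have $\mathsf A\models\varphi'$ because $\mathsf R\preceq_e\mathsf A$, so take the empty word. In a conjunction, every clause other than the main one is blind and thus holds at all acceptor states. Take the word for the main clause, or any word if there is none. ∎

**Lemma 10 (Swapping sides).** *Let $e_5=\infty$, $\nu(e)\ge1$, and $g=\mathsf{neg}\,e$. Suppose $\mathcal O_{\mathsf{main}\,e}$ and $\mathcal O_{\mathsf{neg}\,g}$ are blind. For accepting $x$, we have $x\preceq_e\mathsf{Top}$ iff $\mathsf{Top}\preceq_g x$.*

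*Proof.* The forward direction follows from the formulas $\bigwedge\{\neg\varphi\}$ with $\varphi\in\mathcal O_g$.

For the converse, let $\langle u\rangle\bigwedge\Psi\in\mathcal O_e$ hold at $x$, through a $u$-path to $x'$. All positive clauses of $\Psi$ are blind. So it suffices to find a $u$-successor $y$ of $\mathsf{Top}$ that agrees with $x'$ on blind formulas and satisfies $y\preceq_g x'$.

If $u$ is empty, take $\mathsf{Top}$. If $u\in\Gamma^+$, take $\mathsf{Bot}$ and apply Lemma 8 to $g$. Otherwise $u$ begins with $w\cdot\mathit{end}$ for some $w\in\Gamma^*$. Then $\mathsf{Top}$ can reach a leaf bisimilar to the one on the path from $x$: for nonempty $w$ it reaches both leaves, and for empty $w$ both states are accepting. So $y$ can be chosen bisimilar to $x'$. ∎

### 5.3 The Reductions

Take a deterministic two-counter machine whose initial state $s_0$ is not its halting state. Let $\Gamma$ be its set of transitions $(s,\mathit{op},s')$. Every non-halting state has either one $\mathit{inc}_i$-transition, or one $\mathit{dec}_i$- and one $\mathit{zero}_i$-transition. The halting state has none.

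**Proposition 5.** *Let $e$ be proper. Converse refinement and equivalence are undecidable*

1. *for Petri nets, if $\nu(e)\ge1$;*
2. *for one-counter automata, if $e$ is not simulation-like, and for one-counter nets if also $\nu(e)\ge1$.*

*If $e$ is lopsided, refinement is undecidable for one-counter automata when $\nu(e)\ge1$, and for one-counter nets when $\nu(e)\ge2$.*

*Proof.* Take the leaf pair of Lemma 7. For $I\subseteq\{1,2\}$, we build a monitor with the counters in $I$. Its control consists of the machine states, copies of $\mathsf{Top}$, $\mathsf{Bot}$, and the leaves, and states $\mathit{claim}_i$ for $i\in I$. A machine state is accepting iff it is not the halting state.

In machine state $s$, the letter $(s_1,\mathit{op},s_2)$ has the following effects.

- If $s_1\ne s$, go to $\mathsf{Top}$.
- If $s_1=s$, go to $s_2$. Execute $\mathit{op}$ if it increments or decrements a counter in $I$, and change no counter otherwise.
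- If $s_1=s$ and $\mathit{op}=\mathit{zero}_i$ with $i\in I$, the monitor may instead decrement counter $i$ and go to $\mathsf{Top}$.
- If $s_1=s$ and $\mathit{op}=\mathit{dec}_i$ with $i\in I$, it may instead go to $\mathit{claim}_i$ without changing counters.

The state $\mathit{claim}_i$ loops on all letters and is accepting iff counter $i$ is zero. For a hooked pair, its $\mathit{end}$-transition leads to $\mathsf{Zero}_{\{i\}}$, so the monitor is a net. Otherwise we use a zero test. Every letter is always enabled before $\mathit{end}$, so the monitor is an acceptor.

Let $x_I$ be the configuration with state $s_0$ and empty counters. Let $x$ be a fresh accepting state with the letter transitions of both $x_{\{1\}}$ and $x_{\{2\}}$. The process $x$ needs only one counter.

*Suppose the machine halts,* with run $w$. A monitor that follows $w$ ends in the halting state. Along the way, no move to $\mathsf{Top}$ is enabled, and every move to $\mathit{claim}_i$ happens with counter $i$ positive. So no monitor accepts $w$. The formula $\langle w\rangle\langle\mathit{end}\rangle\chi\in\mathcal O_e$ holds at $\mathsf{Top}$ but at neither $x_{\{1,2\}}$ nor $x$.

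*Suppose the machine does not halt.* At a configuration of its run, each letter is the next transition, or starts in the wrong state, or tests a positive counter for zero, or decrements an empty counter. In the last three cases, a monitor tracking the relevant counter can move to $\mathsf{Top}$, or to $\mathit{claim}_i$ with counter $i$ empty. From there it accepts everything.

Hence $x$ accepts every word. If $e$ is not simulation-like, Lemma 9 gives $\mathsf{Top}\preceq_e x$.

For $I=\{1,2\}$, relate $\mathsf{Top}$ to the configurations of the run and to the accepting configurations just described. Relate $\mathsf{Bot}$ to all acceptor states. Lemma 8 then gives $\mathsf{Top}\preceq_e x_{\{1,2\}}$.

Both processes always refine $\mathsf{Top}$, by Lemma 8. So the reductions work for equivalence too.

Finally, let $e$ be lopsided with $\nu(e)\ge1$. Then $g=\mathsf{neg}\,e$ is proper and not simulation-like, and $\nu(g)=\nu(e)-1$. Construct $x$ from the leaf pair for $g$. Since $g_3=e_3<\infty$, Lemma 7 makes $\mathcal O_{\mathsf{main}\,e}$ blind. By Lemma 10, $x\preceq_e\mathsf{Top}$ iff $\mathsf{Top}\preceq_g x$, which holds iff the machine does not halt. ∎

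A probing observer can check the zero tests itself.

**Proposition 6.** *If $e$ is proper and probing with $\nu(e)\ge1$, refinement is undecidable for Petri nets.*

*Proof.* Take the leaf pair of Lemma 7, and use the subsets $z\subseteq\{c_1,c_2\}$ as colors.

The specification has rejecting states $H_z$ ("honest") and accepting states $C_z$ ("cheated"), of color $z$. On a letter with operation $\mathit{zero}_i$, a state $H_z$ with $c_i\in z$ moves to every $C_{z'}$. In all other cases, $H_z$ moves to every $H_{z'}$. The state $C_z$ moves on every letter to every $C_{z'}$.

The net executes the machine's transitions but treats zero tests as always enabled. Only the halting state is accepting among the machine states. Each machine state also has a $c_i$-transition that decrements counter $i$ and stops, and moves on every letter to a copy of every $H_z$. Thus $(s,v)$ is an acceptor state of color $z(v)=\{c_i\mid v_i>0\}$.

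*Suppose the machine does not halt.* Relate

- each configuration $(s,v)$ of its run to $H_{z(v)}$,
- each copy of $H_z$ to $H_z$, and
- every acceptor state of color $z$ to $C_z$.

From a configuration of the run, a letter move follows the run, enters a copy of some $H_z$, or violates a zero test. Whenever the letter is a violated zero test, the specification can move to every $C_z$. Otherwise it can move to every $H_z$. So the relation meets the conditions of Lemma 8, and $(s_0,\mathbf 0)\preceq_e H_\varnothing$.

*Suppose the machine halts,* with run $t_1\dots t_n$. Put $\chi_n=\langle\mathit{end}\rangle\chi$ and

$$\chi_{j-1}=\begin{cases}\bigwedge\{\neg\langle c_i\rangle\mathsf T,\ \langle t_j\rangle\chi_j\}&\text{if }t_j\text{ has operation }\mathit{zero}_i,\\ \langle t_j\rangle\chi_j&\text{otherwise.}\end{cases}$$

We have $\chi_0\in\mathcal O_e$, because $\mathsf{obs}\,e=\mathsf{main}\,e=e$ and $\nu(e)\ge1$. It holds at $(s_0,\mathbf 0)$. By downward induction on $j$, no $H_z$ satisfies $\chi_j$, since the negative clauses exclude exactly the moves to cheated states. ∎

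**Proposition 7.** *Let $e$ be proper with $\nu(e)\ge1$, or let it describe bisimilarity. For Petri nets and for reset nets, non-reachability of the empty marking reduces to refinement.*

*Proof.* Take the hooked pair of Lemma 7, or any hooked pair in the case of bisimilarity. Put the given net under one control state, label all its transitions by a letter $t$, and add an idle $t$-loop. Add an $\mathit{end}$-transition to $\mathsf{Zero}_I$, where $I$ contains all original places.

If the empty marking is unreachable, the resulting process is bisimilar to $\mathsf{Bot}$. Otherwise, some $\langle t\rangle^j\langle\mathit{end}\rangle\chi$ distinguishes it from $\mathsf{Bot}$. ∎

*Proof of Theorem 1.* Bounded coordinates are trivial or decided by Lemma 3. Bisimilarity is settled by Theorem 2 and Proposition 7. For proper coordinates:

- *Pushdown systems:* Proposition 2 gives the decidable cases, and Proposition 5 the others.
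- *Petri nets:* Propositions 3 and 4 give the decidable cases, and Propositions 5 and 6 the others.
- *One-counter nets:* they inherit both sets of algorithms, and Proposition 5 covers the remaining cases.
- *Reset nets:* Proposition 3 gives the decidable cases, and Propositions 5 and 7 the others.

Whenever converse refinement is decidable here, so is refinement, and hence equivalence. Propositions 4 and 7 give Ackermann-completeness. ∎

## 6 Conclusion and Related Work

Four conditions on a coordinate determine whether it can be decided against a finite specification: its usable negation depth, and whether it is simulation-like, probing, or lopsided. Adding observations can make refinement decidable. Deep positive clauses force a refining process to have covers, and covers eliminate the difficulty of deep negative clauses.

The prices and the game behind Lemma 2 are Bisping's [4]. Several entries of Table 1 were known. Traces, simulation, and bisimilarity for Petri nets are due to Jančar and Moller [13]; see also [11]. Simulation against finite systems was treated for well-structured systems in [1]. The survey [14] collects the classical results for pushdown systems. Their entries for ready and nested simulation follow from characteristic formulas as in [2], and their linear-time lower bounds are close to those in [8]. Universality of net languages with final-marking acceptance is classically undecidable [22], and our monitors use the standard idea of guessing an error in a machine run. The leaf pairs adapt that idea to every proper coordinate.

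Reducing equivalence to a local invariant goes back to [13]. The method was developed by Jančar, Kučera, and Mayr [12], and by Kučera and Schnoebelen [16]. Kučera and Mayr [15] study full equivalence for pushdown systems. Lemma 5 belongs to this line. It differs in representing a process by a set of states, which lets Lemma 4 derive the invariant from ordinary refinement in one direction. To our knowledge, the resulting decidability of possible-futures and nested-trace refinement for Petri nets is new, as is the classification as a whole.

We have determined the complexity for only one block of decidable cases. We have also left silent steps aside. They break the argument that local sets of markings are unions of boxes, and weak bisimilarity between a net and a finite system is already undecidable [11]. The weak spectrum therefore has a different frontier.

## A Closure and Leaf Proofs

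**Proof of Lemma 6 (closure).** For a box, subtract its least element and allow arbitrary decrements on the coordinates with a $\ge$-constraint. For a union, choose a defining net nondeterministically.

For $\mathrm{pre}_\Lambda(X)$, run the given Petri net on the first $d$ counters, in product with an automaton for $\Lambda$. From an accepting automaton state, continue with the net defining $X$.

For an intersection, begin with loops that decrement an input counter and increment two copies of it. Then run the two defining nets one after the other, each on its own copy and its own auxiliary counters. All counters can be zero at the end exactly when the input has been transferred completely and both nets reach their targets. ∎

**Proof of Lemma 7 (leaves).** Bounds on modal depth, conjunction depth, and negation depth are inherited by subformulas. So a class given by such a bound is blind as soon as $\mathsf R$ and $\mathsf A$ agree on it. It suffices to check agreement on formulas that begin with a modality.

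*Case 1: $e_3=e_4=\infty$ and $k=e_2<\infty$.* We make all formulas of conjunction depth below $k$ blind. This gives items 1 and 2, and item 3 is vacuous.

Write $[x,y]=a.x+b.y$. Start from $\mathsf R_1=0$, $\mathsf A_1=b$, and $\chi_1=\langle b\rangle\mathsf T$, and put

$$\mathsf R_{j+1}=a.[\mathsf A_j,\mathsf R_j]+a.[\mathsf R_j,\mathsf A_j],\qquad\mathsf A_{j+1}=\mathsf R_{j+1}+a.[\mathsf A_j,\mathsf A_j],$$

$$\chi_{j+1}=\langle a\rangle\textstyle\bigwedge\{\langle a\rangle\chi_j,\langle b\rangle\chi_j\}.$$

The formula $\chi_j$ is negation-free, has conjunction depth $j$, and holds at $\mathsf A_j$ but not at $\mathsf R_j$.

*Claim.* Suppose $x$ and $y$ agree on conjunction depth below $j$, and $P$ has $a$-transitions to $[y,x]$ and $[x,y]$. Then $P$ and $P+a.[y,y]$ agree on conjunction depth at most $j$.

To see this, let $\varphi$ have conjunction depth at most $j$ and hold at $[y,y]$. If it begins with $\langle a\rangle$, it holds at $[y,x]$. If it begins with $\langle b\rangle$, it holds at $[x,y]$. If it is a conjunction, its clauses have conjunction depth below $j$, and $[y,y]$ and $[y,x]$ agree on those. So the additional transition makes no new formula $\langle a\rangle\varphi$ true, which proves the claim.

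By induction, $\mathsf R_j$ and $\mathsf A_j$ agree on conjunction depth below $j$. If $\nu(e)=0$, take $(\mathsf R_k,\mathsf A_k,\chi_k)$.

If $\nu(e)\ge1$, then $k\ge2$. Put $Z=[\mathsf A_{k-1},\mathsf A_{k-1}]$, $\mathsf R=\mathsf R_k+a.(Z+c)$, and $\mathsf A=\mathsf R+a.Z$. Obtain $\chi$ by adding the clause $\neg\langle c\rangle\mathsf T$ to the outermost conjunction of $\chi_k$. This is a hooked leaf pair with $\chi\in\mathcal O_e$, and the claim with $P=\mathsf R$ gives blindness.

*Case 2: all other proper $e$.* Choose $m\ge1$ at least as large as every finite number among $e_3,e_4,e_5$. We make all formulas of modal depth at most $m$ blind. This gives item 3. It also gives item 2, because here a coordinate that is not simulation-like has $\min(e_3,e_4)<\infty$.

*(a) $\nu(e)=0$.* Take

$$\mathsf R_0=a^m,\qquad\mathsf A_0=a^m+a^m.b,\qquad\chi_0=\langle a\rangle^m\langle b\rangle\mathsf T.$$

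The processes agree up to modal depth $m$. Item 1 holds because $\mathcal O_{\mathsf{neg}\,e}$ contains no formula with a modality.

*(b) $\nu(e)\ge1$ and $e_5<\infty$.* Take

$$\mathsf R=a^m.c,\qquad\mathsf A=a^m.c+a^m,\qquad\chi=\langle a\rangle^m\textstyle\bigwedge\{\neg\langle c\rangle\mathsf T\}.$$

This pair is hooked, and $\chi$ has price $(m+1,2,0,0,1,1)\le e$. The processes agree up to modal depth $m\ge e_5$, which gives item 1.

*(c) $n=\nu(e)\ge1$ and $e_5=\infty$.* Since $e$ is proper, $n$ is finite. Starting from (a), we use the usual separating family for nested simulations (cf. [9]):

$$\mathsf R_{j+1}=a.\mathsf A_j,\qquad\mathsf A_{j+1}=a.\mathsf A_j+a.\mathsf R_j,\qquad\chi_{j+1}=\langle a\rangle\textstyle\bigwedge\{\neg\chi_j\}.$$

By induction, $\chi_j$ holds at $\mathsf A_j$ but not at $\mathsf R_j$. Take the hooked pair

$$\mathsf R=a.\mathsf A_{n-1}+a.(\mathsf R_{n-1}+c),\qquad\mathsf A=\mathsf R+a.\mathsf R_{n-1},$$

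$$\chi=\langle a\rangle\textstyle\bigwedge\{\neg\chi_{n-1},\neg\langle c\rangle\mathsf T\}.$$

The formula $\chi$ holds at $\mathsf A$ but not at $\mathsf R$. It has no positive clauses, conjunction depth $n+1$, and negation depth $n$. So it lies in $\mathcal O_e$.

Write $x\le_j y$ if every formula of negation depth at most $j$ true at $x$ is true at $y$. Suppose $x\le_j y$ and $P\xrightarrow{a}y$. Then $P$ and $P+a.x$ agree on negation depth at most $j$, because $y$ satisfies every such formula that the new successor does.

Moreover, $P\le_{j+1}P+a.x$. Indeed, a formula of negation depth at most $j+1$ is a nested conjunction of two kinds of clause. Those that begin with a modality survive the addition of a transition. The others negate formulas of negation depth at most $j$, on which the two processes agree.

Since $\mathsf R_0\le_0\mathsf A_0$, induction gives $\mathsf R_j\le_j\mathsf A_j$ for all $j$. Applying the observation to $P=\mathsf R$ shows that $\mathsf R$ and $\mathsf A$ agree on negation depth at most $n-1$. Every formula of $\mathcal O_{\mathsf{neg}\,e}$ has negation depth at most $\min(e_2-2,e_6-1)=n-1$, so item 1 follows.

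Finally, in each step of the construction, the added successor is $m$-step bisimilar to an existing one. Hence $\mathsf R$ and $\mathsf A$ agree up to modal depth $m$. ∎
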